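\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spets}{{\operatorname{s}}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\tu}{{\tilde u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
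\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The principal block of a $\ZZ_\ell$-spets]{The principal block of a
$\ZZ_\ell$-spets\\ and traces of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Malle and Semeraro proved their conjectures on the principal block of a
split $\ZZ_\ell$-spets when $q\equiv1\pmod\ell$, the reflection group has order
prime to $\ell$ and its Hecke algebra is strongly symmetric. We give a short
proof of this theorem, in which their Yokonuma type algebra is replaced by an
elementary congruence for traces of braids and an orbit count.
\end{abstract}

\keywords{Spetses, principal block, Hecke algebras, braid groups, canonical
trace}

\subjclass[2020]{20C08, 20C20, 20F36, 20F55}


\maketitle

\section{Introduction}
Let $\ell$ be a prime. The order of a Sylow $\ell$-subgroup of a finite group
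equals the $\ell$-part of the dimension of its principal block, and it divides
the degree of every projective character. Kessar, Malle and Semeraro
\cite{KMS} asked whether these facts persist for the spetses of
Brou\'e--Malle--Michel \cite{BMM99}, which have character degrees but in general
no underlying group.

A split $\ZZ_\ell$-spets is a pair $\GG=(W,L)$, where $W$ is a spetsial
reflection group on a $\ZZ_\ell$-lattice $L$. Assume that $\GG$ is simply
connected and that $\ell$ is very good for $\GG$; the latter is automatic if
$\ell\nmid|W|$. For a prime power $q$ prime to $\ell$, the construction
of \cite{KMSw} provides $\GG(q)$ with a Sylow $\ell$-subgroup $S$ and a
principal block $B_0$. Each $\gamma\in\Irr(B_0)$ has a degree
$\gamma(1)\in\ZZ_\ell[x]$, and one puts $\dim(B_0):=\sum_\gamma\gamma(1)^2$.
For $q\equiv1\pmod\ell$ the first conjecture of \cite{KMS} takes the following
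form.

\begin{conjA}\label{c:dim}
 We have $(\dim(B_0)|_{x=q})_\ell=|S|$ and
 $(\dim(B_0)|_{x=q})_{\ell'}\equiv|W|_{\ell'}\pmod\ell$.
\end{conjA}

If in addition $\ell\nmid|W|$, then $B_0$ is given the decomposition matrix of
the group $SW$. This defines formal degrees $\deg\Phi_\nu$ of projective
indecomposable characters (see Section~\ref{subsec:deco}), which are the
subject of the second conjecture.

\begin{conjA}\label{c:proj}
 For every $\nu\in\IBr(B_0)$, the number $\deg\Phi_\nu|_{x=q}$ is divisible
 by~$|S|$.
\end{conjA}

Our purpose is to give a simple proof of the main result of \cite{KMS}. Its
hypothesis on the generic Hecke algebra $\cH(W,\bu)$ is recalled in
Definition~\ref{def:strong}.

\begin{thmA}[Kessar--Malle--Semeraro]\label{t:main}
 Conjectures~{\rm\ref{c:dim}} and~{\rm\ref{c:proj}} are true for every simply
 connected $\ZZ_\ell$-spets $\GG=(W,L)$ and prime power $q\equiv1\pmod\ell$
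 such that $\ell\nmid|W|$ and $\cH(W,\bu)$ is strongly symmetric.
\end{thmA}

The original proof constructs a Yokonuma type deformation of the group algebra
of $SW$ and shows that its $\ell$-adic specialisations are free of finite rank.
It then identifies them with the group algebra by a theorem of
K\"ulshammer--Okuyama--Watanabe, and compares two symmetrising forms, using
Tate duality for the projective degrees. None of these steps is needed here.

We work instead with the class function
$\omega=\sum_{\phi\in\Irr(W)}D_\phi(q)\,\phi$ on $W$, where $D_\phi$ is the
degree of the principal series unipotent character labelled by $\phi$. Counting
orbits of $W$ on $S$ gives
\begin{align}
 \dim(B_0)|_{x=q}
  &=\frac1{|W|}\sum_{w\in W}|C_S(w)|\,\omega(w)\,\omega(w^{-1}),\label{eq:dim}\\
 \deg\Phi_\nu|_{x=q}
  &=\frac1{|W|}\sum_{w\in W}|C_S(w)|\,\omega(w)\,\nu(w^{-1}).\label{eq:proj}
\end{align}
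Both conjectures can be read off term by term once we know that
$(q-1)^{\rk(w-1)}$ divides $\omega(w)$ in $\ZZ_\ell$
(Proposition~\ref{prop:key}). The Hecke relations show, by a short induction,
that this power of $q-1$ divides the canonical trace of every braid $\bb$
lifting~$w$. Up to a unit, $\omega(w)$ is an $\ell$-adic limit of such traces,
obtained by raising $\bb$ to suitable powers of $\ell$.

The setting, and the expression of the degrees through Schur elements, are taken
from \cite{KMS}. The restriction of the canonical trace to parabolic subgroups,
viewed as a class function, is also used by the same authors in their proof of
block orthogonality \cite{KMSp}. Our induction is modelled on the crossing
change argument for Vassiliev invariants \cite{BL93}. The principle that
vanishing at $q=1$ in a Hecke algebra is governed by fixed spaces or numbers of
reflections occurs, in other contexts, in work of Trinh \cite[\S8]{Tr21} and
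Defant--Williams \cite{DW26} and in \cite{Cha26}, and we claim no novelty for
it. The limit is the classical construction of Teichm\"uller representatives.
What we add is the combination of these ideas with \eqref{eq:dim}
and~\eqref{eq:proj}.

\subsection*{Structure of the paper}
Section~\ref{sec:back} fixes notation and recalls standard facts on Hecke
algebras. The divisibility of $\omega(w)$ is proved in Section~\ref{sec:trace}.
In Section~\ref{sec:block} we spell out the definition of $B_0$ in the case at
hand and deduce Theorem~\ref{t:main}, in the slightly sharper form of
Theorem~\ref{thm:precise}.

\section{Background material}\label{sec:back}
Throughout, $W\le\GL(L)$ is a finite reflection group of order prime to $\ell$
on a $\ZZ_\ell$-lattice $L$ of rank $n$, and $q$ is a prime power with
$(q-1)_\ell=\ell^a>1$. As in \cite[\S4]{KMS} we take $\ell$ to be odd; for
$\ell=2$ the group $W$ would be trivial. We view $W$ as a complex reflection
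group through an embedding $\QQ_\ell\hookrightarrow\CC$, so that the ring of
integers $\ZZ_W$ of its character field lies in~$\ZZ_\ell$. For class functions
$\alpha,\beta$ defined on a subgroup $H\le W$, or on a larger one, we write
$$\langle\alpha,\beta\rangle_H:=\frac1{|H|}\sum_{w\in H}\alpha(w)\beta(w^{-1}).$$

\subsection{Hecke algebras and their trace forms}
Let $B(W)$ be the braid group of $W$ and $P(W)$ the kernel of the natural
surjection $B(W)\to W$. A braid reflection $\br\in B(W)$ maps to a distinguished
reflection $r\in W$, whose order we denote by $o(r)$. The fundamental group of a
hyperplane complement is generated by meridians, that is,
\begin{equation}\label{eq:pure}
 P(W)=\big\langle\br^{o(r)}\mid\br\in B(W)\text{ a braid reflection}\big\rangle
\end{equation}
(see \cite[Prop.~2.18]{BMR}). Let $A:=\ZZ_W[\bu^{\pm1}]$, where the
indeterminates $u_{rj}$, $1\le j\le o(r)$, depend only on the conjugacy class of
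$r$. The generic Hecke algebra $\cH(W,\bu)$ is obtained from $A[B(W)]$ by
imposing $\prod_j(\br-u_{rj})=0$ for every braid reflection $\br$. It is free
of rank $|W|$ over $A$; for $W$ itself this is also part of
Definition~\ref{def:strong}. The image of $\bb\in B(W)$ is denoted by $h_\bb$.

Let $z$ be the number of roots of unity in $\ZZ_W$, a divisor of $\ell-1$. Put
$\tA:=\ZZ_W[\tilde\bu^{\pm1}]$, where
$\tu_{rj}^z=\exp(-2\pi\bi j/o(r))\,u_{rj}$. Over the field of fractions of $\tA$
the Hecke algebra is split semisimple \cite[Cor.~4.8, Thm~5.2]{Ma99}. Since
$\tA$ is integrally closed, the characteristic polynomial of $h_\bb$ in any
irreducible representation lies in $\tA[X]$ \cite[Prop.~7.3.8]{GP}. The
homomorphism $\psi_1:\tA\to\ZZ_\ell$, $\tu_{rj}\mapsto1$, specialises
$\cH(W,\bu)$ to the group algebra of $W$. By Tits' deformation theorem
\cite[Thm~7.4.6]{GP} the irreducible characters can therefore be labelled
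$\chi_\phi$, $\phi\in\Irr(W)$, in such a way that
\begin{equation}\label{eq:tits}
 \psi_1(\chi_\phi(h_\bb))=\phi(w)\qquad\text{whenever $\bb$ lifts $w\in W$}.
\end{equation}
The canonical trace form is $t_{W,\bu}=\sum_\phi\chi_\phi/f_\phi$, where the
$f_\phi\in\tA$ are the Schur elements \cite{Ma00}. We set $p_W:=f_{1_W}$.

A parabolic subgroup $W_0\le W$, that is, the pointwise stabiliser of a
subspace, is again a reflection group. Its inclusion into $W$ lifts to the braid
groups \cite[\S2D]{BMR}, and this makes its Hecke algebra $\cH(W_0,\bu_0)$, with
the parameters inherited from $W$, a subalgebra of $\cH(W,\bu)$. The preceding
paragraph applies to it with the same ring $\tA$. We denote its Schur elements
by $f^{W_0}_\mu$, $\mu\in\Irr(W_0)$.

\begin{defn}[{\cite[Def.~3.4]{KMS}}]\label{def:strong}
 The algebra $\cH(W,\bu)$ is \emph{strongly symmetric} if
 \begin{enumerate}
  \item $t_{W,\bu}$ is a symmetrising form over $A$, and the elements $w\in W$
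   have lifts $\bw\in B(W)$, with $1$ lifted to $1$, such that the $h_\bw$ form
   an $A$-basis and $t_{W,\bu}(h_\bw)=\delta_{w,1}$; and
  \item for each parabolic subgroup $W_0$, the restriction of $t_{W,\bu}$ to
   $\cH(W_0,\bu_0)$ is symmetrising and equal to $t_{W_0,\bu_0}$.
 \end{enumerate}
\end{defn}

From now on we assume that $\cH(W,\bu)$ is strongly symmetric.

\subsection{Specialised Schur elements}
The spetsial specialisation $\psi_\spets$ sends $\tu_{r,o(r)}$ to $x^{1/z}$ and
all other $\tu_{rj}$ to~$1$. As $z$ is prime to $\ell$, there is a unique $z$th
root of $q$ in $1+\ell^a\ZZ_\ell$. Substituting it for $x^{1/z}$ we obtain a
homomorphism
$$\psi_q:\tA\to\ZZ_\ell\qquad\text{with}\qquad
  \psi_q\equiv\psi_1\pmod{\ell^a}.$$

\begin{lem}\label{lem:schur}
 Let $W_0\le W$ be a parabolic subgroup.
 \begin{enumerate}
  \item[\rm(a)] For $\phi\in\Irr(W)$ we have
   $\psi_q(f_\phi)\equiv|W|/\phi(1)\pmod{\ell^a}$. In particular
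   $\psi_q(f_\phi)\in\ZZ_\ell^\times$.
  \item[\rm(b)] For $\mu\in\Irr(W_0)$ we have
   $\psi_q(f^{W_0}_\mu)^{-1}
    =\sum_{\phi\in\Irr(W)}\langle\phi,\mu\rangle_{W_0}\,\psi_q(f_\phi)^{-1}$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $(h_\bw^\vee)$ be the basis dual to $(h_\bw)$. The orthogonality relations
\cite[Cor.~7.2.4]{GP} give
$\phi(1)f_\phi=\sum_w\chi_\phi(h_\bw)\chi_\phi(h_\bw^\vee)$. Under $\psi_1$ the
form $t_{W,\bu}$ becomes the usual form on the group algebra, so $h_\bw^\vee$
becomes $w^{-1}$. Hence $\phi(1)\psi_1(f_\phi)=|W|$, which proves~(a).

By \eqref{eq:tits}, the multiplicity of $\chi_\mu$ in the restriction of
$\chi_\phi$ to $\cH(W_0,\bu_0)$ is $\langle\phi,\mu\rangle_{W_0}$. Comparing
the coefficients of $\chi_\mu$ in Definition~\ref{def:strong}(2) we get
$1=f^{W_0}_\mu\sum_\phi\langle\phi,\mu\rangle_{W_0}/f_\phi$. By~(a) we may apply
$\psi_q$ to this equation, and (b) follows.
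\end{proof}

\section{Traces of braids}\label{sec:trace}
For $w\in W$ let $c(w):=\rk(w-1)$ be the codimension of its fixed space. For
$\bb\in B(W)$ put
$$t_q(\bb):=\psi_q(t_{W,\bu}(h_\bb))
  =\sum_{\phi\in\Irr(W)}\frac{\psi_q(\chi_\phi(h_\bb))}{\psi_q(f_\phi)}
  \in\ZZ_\ell.$$

\subsection{Changing the lift}
By hypothesis $t_q$ vanishes on one lift of each $w\ne1$. This has the following
consequence for the other lifts.

\begin{lem}\label{lem:lift}
 If $\bb\in B(W)$ lifts $w\in W$, then $t_q(\bb)\in\ell^{a\,c(w)}\ZZ_\ell$.
\end{lem}

\begin{proof}
We show by induction on $k\ge0$ that $\ell^{ak}$ divides $t_q(\bb)$ for all
lifts $\bb$ of all elements $w$ with $c(w)\ge k$. This is clear for $k=0$, so
let $c(w)\ge k\ge1$. Let $\br$ be a braid reflection and $e=o(r)$. Under
$\psi_q$ the polynomial $\prod_j(X-u_{rj})$ becomes
$$(X-q)(1+X+\dots+X^{e-1})=X^e-1-(q-1)(1+X+\dots+X^{e-1}).$$
Hence for every lift $\bb$ of $w$,
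$$t_q(\bb\br^e)-t_q(\bb)=(q-1)\sum_{j=0}^{e-1}t_q(\bb\br^j).$$
As $wr^j-w$ has rank at most one, $c(wr^j)\ge k-1$. So by induction the right
hand side is divisible by $\ell^{ak}$. The lifts of $w$ form a coset of $P(W)$,
and it follows from \eqref{eq:pure} that $t_q$ is constant modulo $\ell^{ak}$ on
this coset. Since $w\ne1$, it vanishes at the lift $\bw$ of
Definition~\ref{def:strong}(1).
\end{proof}

\subsection{Passing to the limit}
Since $\ell\nmid|W|$, we may fix a power $m>1$ of $\ell$ with
$m\equiv1\pmod{|W|}$.

\begin{lem}\label{lem:limit}
 If $\bb\in B(W)$ lifts $w\in W$ and $\phi\in\Irr(W)$, then in $\ZZ_\ell$
 $$\lim_{k\to\infty}\psi_q\big(\chi_\phi(h_\bb^{m^k})\big)=\phi(w).$$
\end{lem}

\begin{proof}
Let $F\in\tA[X]$ be the characteristic polynomial of $h_\bb$ in a representation
affording $\chi_\phi$. Power sums of the roots of a monic polynomial are
integral polynomials in its coefficients. So for $\psi\in\{\psi_1,\psi_q\}$ and
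$N\ge1$, the sum of the $N$th powers of the roots of $\psi(F)$ is
$\psi(\chi_\phi(h_\bb^N))$. In particular, by \eqref{eq:tits}, the roots
$\zeta_i$ of $\psi_1(F)$ are the eigenvalues of $w$ in a representation
affording $\phi$. They are roots of unity with $\zeta_i^m=\zeta_i$.

Take a finite extension of $\QQ_\ell$ over which $\psi_1(F)$ and $\psi_q(F)$
split, and let $\fp$ be the maximal ideal of its ring of integers. The two
polynomials agree modulo $\fp$, so the roots of $\psi_q(F)$ can be written as
$\zeta_i\epsilon_i$ with $\epsilon_i\in1+\fp$. Taking $\ell$th powers maps
$1+\fp^j$ into $1+\fp^{j+1}$ for all $j\ge1$, whence $\epsilon_i^{m^k}\to1$.
Therefore
\[\psi_q\big(\chi_\phi(h_\bb^{m^k})\big)=\sum_i\zeta_i\epsilon_i^{m^k}
  \longrightarrow\sum_i\zeta_i=\phi(w).\qedhere\]
\end{proof}

Now consider the $\ZZ_\ell$-valued class function
$$\omega:=\sum_{\phi\in\Irr(W)}\frac{\psi_q(p_W)}{\psi_q(f_\phi)}\,\phi.$$

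\begin{prop}\label{prop:key}
 We have $\omega(w)\in\ell^{a\,c(w)}\ZZ_\ell$ for all $w\in W$, and
 $\omega(1)\equiv|W|\pmod{\ell^a}$.
\end{prop}

\begin{proof}
Let $\bb$ lift $w$. By Lemma~\ref{lem:limit},
$\omega(w)=\psi_q(p_W)\lim_k t_q(\bb^{m^k})$. Each $\bb^{m^k}$ is again a lift
of $w$, so the first claim follows from Lemma~\ref{lem:lift}. Moreover
$\omega(1)=\psi_q(p_W)\,t_q(1)=\psi_q(p_W)$, and Lemma~\ref{lem:schur}(a) gives
the second.
\end{proof}

\section{The principal block}\label{sec:block}
Let $\GG=(W,L)$ be as in Theorem~\ref{t:main}. In this case $S=L/\ell^aL$, and
the fusion system of $\GG(q)$ is that of the semidirect product $SW$ (see
\cite[Thm~9.8]{BM07} and \cite[Thm~3.4]{KMSw}). For $s\in S$ write
$W(s):=C_W(s)$, and let $S/W$ be a set of representatives of the $W$-orbits
on~$S$.

\begin{lem}\label{lem:torus}
 For $s\in S$ the subgroup $W(s)$ is parabolic. For $w\in W$ the integer
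 $\ell^{a\,c(w)}|C_S(w)|$ is divisible by $|S|$.
\end{lem}

\begin{proof}
Averaging a preimage of $s$ in $L$ over the $\ell'$-group $W(s)$ gives a
preimage whose stabiliser is exactly $W(s)$. Next, $\ker(w-1)$ is a direct
summand of $L$ of rank $n-c(w)$. Its image in $S$ is thus a subgroup of $C_S(w)$
of order $\ell^{a(n-c(w))}$.
\end{proof}

\subsection{Characters and their degrees}
We unwind the definition of $B_0$ in \cite[\S6.2]{KMSw}, following
\cite[\S4]{KMS}. The centraliser of $s\in S$ is the spets $C_\GG(s)=(W(s),L)$.
Its principal series unipotent characters are labelled by the
$\mu\in\Irr(W(s))$ and have degrees
$\psi_\spets(p_{W(s)})/\psi_\spets(f_\mu^{W(s)})$ (see
\cite[S\"atze~3.14, 6.10]{Ma95} and \cite[Ax.~4.16]{BMM14}). By definition,
$$\Irr(B_0)=\{\gamma_{s,\mu}\mid s\in S/W,\ \mu\in\Irr(W(s))\},$$
and $\gamma_{s,\mu}(1)$ is the corresponding unipotent degree multiplied by
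$|\GG:C_\GG(s)|_{x'}$, the part prime to $x$ of the quotient of the order
polynomials. As $W$ is spetsial we have $|\GG|_{x'}=(x-1)^n\psi_\spets(p_W)$ by
\cite[Prop.~8.1]{Ma00}, and likewise for $C_\GG(s)$. So
$\gamma_{s,\mu}(1)=\psi_\spets(p_W)/\psi_\spets(f_\mu^{W(s)})$. Since $W(s)$ is
parabolic, Lemma~\ref{lem:schur}(b) turns this into
\begin{equation}\label{eq:deg}
 \gamma_{s,\mu}(1)|_{x=q}=\langle\omega,\mu\rangle_{W(s)}.
\end{equation}

\subsection{Projective degrees}\label{subsec:deco}
As $W$ acts coprimely, there is an isomorphism of $W$-sets $S\to\Irr(S)$,
$s\mapsto\hat s$, taking the neutral element to the trivial character. The
irreducible characters of $SW$ are the
$$\rho_{s,\mu}:=\Ind_{SW(s)}^{SW}(\hat s\otimes\mu),\qquad
  s\in S/W,\ \mu\in\Irr(W(s)),$$
and $\IBr(SW)$ is identified with $\Irr(W)$ by restriction. The restriction of
$\rho_{s,\mu}$ to $W$ is $\Ind_{W(s)}^W(\mu)$, so its decomposition number at
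$\nu\in\Irr(W)$ is $\langle\mu,\nu\rangle_{W(s)}$.

In \cite{KMS} these numbers are transported to $B_0$ along a bijection
$\Irr(SW)\to\Irr(B_0)$ which, for each $s$, takes the characters above $\hat s$
to those with first label $s$. The precise form of Conjecture~\ref{c:proj}
\cite[Conj.~4.5]{KMS} asks for the divisibility for some bijection of this kind.
We use $\rho_{s,\mu}\mapsto\gamma_{s,\mu}$. Then $\IBr(B_0)$ is labelled by
$\Irr(W)$, and
\begin{equation}\label{eq:Phi}
 \deg\Phi_\nu=\sum_{s\in S/W}\ \sum_{\mu\in\Irr(W(s))}
  \gamma_{s,\mu}(1)\,\langle\mu,\nu\rangle_{W(s)}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}
Since $|W|$ is a unit in $\ZZ_\ell$, Theorem~\ref{t:main} is contained in the
following statement.

\begin{thm}\label{thm:precise}
 Under the hypotheses of Theorem~{\rm\ref{t:main}}, formulas \eqref{eq:dim}
 and~\eqref{eq:proj} hold. Moreover, in $\ZZ_\ell$,
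 \begin{enumerate}
  \item[\rm(a)] $\dim(B_0)|_{x=q}\equiv|S|\,|W|\pmod{\ell^a|S|}$; and
  \item[\rm(b)] $\deg\Phi_\nu|_{x=q}\equiv0\pmod{|S|}$ for all $\nu\in\Irr(W)$.
 \end{enumerate}
\end{thm}

\begin{proof}
Let $\beta$ be a class function on $W$. The orbit of $s\in S$ has $|W:W(s)|$
elements, so \eqref{eq:deg} gives
\begin{align*}
 \sum_{s\in S/W}\ \sum_{\mu\in\Irr(W(s))}
   \gamma_{s,\mu}(1)|_{x=q}\,\langle\mu,\beta\rangle_{W(s)}
 &=\sum_{s\in S/W}\langle\omega,\beta\rangle_{W(s)}\\
 &=\frac1{|W|}\sum_{s\in S}\ \sum_{w\in W(s)}\omega(w)\beta(w^{-1})\\
 &=\frac1{|W|}\sum_{w\in W}|C_S(w)|\,\omega(w)\beta(w^{-1}).
\end{align*}
For $\beta=\omega$ this is \eqref{eq:dim}, again by \eqref{eq:deg}. For
$\beta=\nu$ it is \eqref{eq:proj}, by \eqref{eq:Phi}.

By Proposition~\ref{prop:key} and Lemma~\ref{lem:torus}, $|S|$ divides
$|C_S(w)|\,\omega(w)$ for every $w\in W$. Thus \eqref{eq:proj} yields~(b). If
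$w\ne1$ then $c(w^{-1})\ge1$, so in addition $\ell^a$ divides $\omega(w^{-1})$.
Modulo $\ell^a|S|$ only the term $w=1$ of \eqref{eq:dim} remains, and
\[\dim(B_0)|_{x=q}\equiv\frac{|S|\,\omega(1)^2}{|W|}\equiv|S|\,|W|
  \pmod{\ell^a|S|}.\qedhere\]
\end{proof}

\begin{exmp}
For $\SL_2(q)$ we have $W=\{1,r\}$, $\omega(1)=1+q$ and $\omega(r)=1-q$. So
\eqref{eq:dim} gives the dimension $\frac12\big(\ell^a(q+1)^2+(q-1)^2\big)$.
This agrees with the degrees in the principal block, which are $1$, $q$, and
$q+1$ with multiplicity $(\ell^a-1)/2$.
\end{exmp}

\begin{rem}
Apart from Lemma~\ref{lem:schur}, strong symmetry was used only to provide lifts
with $t_{W,\bu}(h_\bw)=\delta_{w,1}$. Their existence is the lifting conjecture
of Malle--Michel \cite[Conj.~2.6]{MM10}; see \cite{CCPP} for its relation to the
symmetrising trace conjecture and for a recent proof of the latter. In
\cite[Prop.~3.2, proof of Lemma~3.6]{KMS}, such lifts and the values
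$\psi_1(f_\phi)$ are extracted for all $W$ from the case-by-case construction of
the Schur elements. For spetsial $W$, Lemma~\ref{lem:schur}(b) is also an
instance of Howlett--Lehrer theory, see the proof of \cite[Prop.~4.11]{KMS}.
Granting those statements, the argument above applies without strong symmetry.
We have not checked the case-by-case results behind them, and
Theorem~\ref{thm:precise} does not depend on this remark.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BL93}
{\sc J.~S. Birman and X.-S. Lin}, Knot polynomials and Vassiliev's invariants.
  \emph{Invent. Math. \bf111} (1993), 225--270.

\bibitem{BM07}
{\sc C. Broto and J. M\o ller}, Chevalley $p$-local finite groups.
  \emph{Algebr. Geom. Topol. \bf7} (2007), 1809--1919.

\bibitem{BMM99}
{\sc M. Brou\'e, G. Malle, and J. Michel}, Towards spetses I. \emph{Transform.
  Groups \bf4} (1999), 157--218.

\bibitem{BMM14}
{\sc M. Brou\'e, G. Malle, and J. Michel}, Split spetses for primitive
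  reflection groups. \emph{Ast\'erisque} No.~359 (2014).

\bibitem{BMR}
{\sc M. Brou\'e, G. Malle, and R. Rouquier}, Complex reflection groups, braid
  groups, Hecke algebras. \emph{J. reine angew. Math. \bf500} (1998), 127--190.

\bibitem{Cha26}
\emph{Chataland: Pure noncrossing spaces}. Preprint, arXiv:2612.32697, 2026.

\bibitem{CCPP}
{\sc E. Chavli, M. Chlouveraki, G. Pfeiffer, and K. Psaromiligkos}, The BMM
  symmetrising trace conjecture holds for all complex reflection groups.
  Preprint, arXiv:2611.21912, 2026.

\bibitem{DW26}
{\sc C. Defant and N. Williams}, Noncrossing combinatorics, the full twist, and
  decategorification of knot invariants. Preprint, arXiv:2608.06225, 2026.

\bibitem{GP}
{\sc M. Geck and G. Pfeiffer}, \emph{Characters of Finite Coxeter Groups and
  Iwahori--Hecke Algebras}. Oxford University Press, New York, 2000.

\bibitem{KMSw}
{\sc R. Kessar, G. Malle, and J. Semeraro}, Weight conjectures for
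  $\ell$-compact groups and spetses. arXiv:2008.07213, 2020.

\bibitem{KMS}
{\sc R. Kessar, G. Malle, and J. Semeraro}, The principal block of a
  $\ZZ_\ell$-spets and Yokonuma type algebras. \emph{Algebra Number Theory
  \bf17} (2023), no.~2, doi:10.2140/ant.2023.17.397.

\bibitem{KMSp}
{\sc R. Kessar, G. Malle, and J. Semeraro}, Partial character tables for
  $\ZZ_\ell$-spetses. arXiv:2507.08502, 2025.

\bibitem{Ma95}
{\sc G. Malle}, Unipotente Grade imprimitiver komplexer Spiegelungsgruppen.
  \emph{J. Algebra \bf177} (1995), 768--826.

\bibitem{Ma99}
{\sc G. Malle}, On the rationality and fake degrees of characters of cyclotomic
  algebras. \emph{J. Math. Sci. Univ. Tokyo \bf6} (1999), 647--677.

\bibitem{Ma00}
{\sc G. Malle}, On the generic degrees of cyclotomic algebras. \emph{Represent.
  Theory \bf4} (2000), 342--369.

\bibitem{MM10}
{\sc G. Malle and J. Michel}, Constructing representations of Hecke algebras for
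  complex reflection groups. \emph{LMS J. Comput. Math. \bf13} (2010), 426--450.

\bibitem{Tr21}
{\sc M.-T. Q. Trinh}, From the Hecke category to the unipotent locus. Preprint,
  arXiv:2106.07444, 2021.

\end{thebibliography}
\end{document}
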